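\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathbb G}
\newcommand{\HH}{\mathcal H}
\newcommand{\K}{\mathcal K}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Band inversions and the FKMM invariant]{Band inversions, the FKMM invariant and the classification of crystalline phases}
\author{Claude}
\date{Autonomous unpublished manuscript}

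\begin{abstract}
By a theorem of De Nittis and Gomi, the FKMM invariant classifies ``Quaternionic'' vector bundles in dimension at most three. We solve the corresponding problem for the stable phases of gapped Hamiltonians with an arbitrary crystalline symmetry, in all ten Altland--Zirnbauer classes. The group of phases is the homology of an explicit three-term complex, built from the corepresentation matrices of the little groups. No higher differential or extension problem is left over. The class of a given Hamiltonian is computed from its values at finitely many momenta, by means of multiplicities, signs of determinants, traces of logarithms and signs in spin groups. The main step replaces a Hamiltonian by the system of its inverted bands, which behaves like a vector bundle over the same base.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{topological quantum system} is a continuous family $X\ni x\mapsto H(x)$ of invertible Hermitian matrices. For electrons in a crystal $X$ is the Brillouin torus, and the physical dimensions are $d\leqslant3$ (\emph{low dimension}). If no symmetry is imposed, the bundle of negative eigenvectors is then determined by its rank and its first Chern class. Under an odd time-reversal symmetry covering an involution $\tau$ of $X$, this bundle is ``Quaternionic''. De Nittis and Gomi \cite{DG2} proved that in low dimension the FKMM invariant \cite{DG1} is a bijection
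\begin{equation}\label{eq:DG}
\kappa\colon{\rm Vec}^{2m}_{\mathfrak Q}(X,\tau)\longrightarrow H^2_{\Z_2}(X|X^\tau,\Z(1)),
\end{equation}
by identifying its target with a Bredon cohomology group. Such a result answers two questions at once:
\begin{itemize}
\item[(A)] Which phases exist?
\item[(B)] In which phase does a given Hamiltonian lie?
\end{itemize}

\medskip

Real materials have more symmetry. One must allow any of the $1651$ magnetic space groups, with or without spin, and for superconductors also symmetries which reverse the sign of $H$. The \emph{stable phases}, that is, the homotopy classes up to the addition of trivial bands, form a twisted equivariant $K$-group $\K(X)$ \cite{Kit,FM,Thi}. By itself this description answers neither question.

The standard approach to (A) is the Atiyah--Hirzebruch spectral sequence \cite{SSG}. Its $E_2$-pages are known for all magnetic space groups \cite{SO}, but its higher differentials and extension problems have been treated case by case. Other methods are developed in \cite{CC,YQ1,YQ2}. For (B), there is a general construction of the invariants supported on the one-skeleton \cite{OS}, and a real-space construction based on the spectral localizer \cite{CGO}. Invariants on two-dimensional cells are still being worked out for individual groups \cite{Sh2,ZZ}. As Shiozaki notes in the introduction of \cite{Sh3}, complete sets of invariants are known only in limited settings.

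\medskip

In this work we answer both questions, for every symmetry, in low dimension. The answer to (A), proved in Theorem \ref{thm:main}, is an isomorphism
\begin{equation}\label{eq:main}
\K(X)\;\simeq\;\ker\big(\beta\colon\mathcal E\to D^3(\Pi_1)\big)\big/\mathcal R .
\end{equation}
Here $\mathcal E$ and $D^3(\Pi_1)$ are finite sums of copies of $\Z$ and $\Z_2$. The matrix of $\beta$ and a finite list of generators of $\mathcal R$ are given by closed formulas in intertwiners between modules of the little groups. The answer to (B), proved in Theorem \ref{thm:formula}, is a finite formula for the element of $\mathcal E$ which represents a given Hamiltonian. In summary:

\medskip

\emph{In low dimension, for every crystalline symmetry and every Altland--Zirnbauer class, a complete stable invariant is obtained from the Hamiltonian at finitely many points by counting irreducible modules, taking signs of determinants, taking traces of logarithms and multiplying in spin groups.}

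\medskip

Let us explain why the proof of \eqref{eq:DG} does not extend directly. It rests on the vanishing of $\pi_3$ of the classifying spaces, that is, of $\pi_2$ of a Lie group. For superconductors the space of Hamiltonians has a non-trivial $\pi_3$, which carries the three-dimensional winding numbers. The usual way of turning such a Hamiltonian into a vector bundle is a suspension, and it raises the dimension to four.

We proceed differently. Relative to a reference Hamiltonian, each band is rotated through an angle between $0$ and $\pi$. Near each point we keep the bands which are rotated beyond a chosen cut. Two choices of the cut differ by bands which carry one more Clifford generator. The resulting object, which we call a \emph{cut bundle}, lives over $X$ itself, and its structure groups are products of orthogonal, unitary and symplectic groups. It can therefore be classified by an analogue of the FKMM invariant. Bott periodicity then shows that stable phases are cut bundles modulo an explicit finitely generated subgroup.

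\medskip

Several ingredients come from earlier work. The quotient by modules with an extra generator is due to Atiyah, Bott and Shapiro \cite{ABS}. Spectral cuts appear in Harris' proof of Bott periodicity \cite{Har}, in Furuta's vectorial bundles as developed by Gomi \cite{Gom}, in the basic gerbe \cite{MS}, and in Shiozaki's discrete winding number \cite{Sh1}. Lattice formulas for topological charges go back to \cite{Lus}, and in band theory to \cite{FH,SC}. Our lattice fields are a variant of nonabelian cocycles in the sense of \cite{Brn}. For ordinary vector bundles, Theorem \ref{thm:unstable} is an explicit form of equivariant obstruction theory; see \cite{Bre,HH,BD,BM} for related results. The new points are the exact finite model for all symmetry classes and the resulting formula \eqref{eq:main}.

For insulators the invariants are also complete at each fixed number of occupied bands. We do not treat a fixed total number of bands (``delicate'' phases), and we do not tabulate the groups \eqref{eq:main}.

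\medskip

\noindent{\bf Structure of the paper.}
Section \ref{sec:basic} introduces symmetries, stable phases and cut bundles. Section \ref{sec:lattice} constructs the generalized FKMM invariant and classifies cut bundles. Section \ref{sec:phases} contains Theorems \ref{thm:main} and \ref{thm:formula}. In Section \ref{sec:examples} we test the results on examples and apply them to Wannier functions. Appendix \ref{app:crystal} explains how crystals fit our setting, and Appendix \ref{app:bott} contains the homotopy-theoretic step.

\section{Basic facts about symmetries and Hamiltonians}\label{sec:basic}

\subsection{Symmetry groups}
Let $\Gamma$ be a discrete group with two homomorphisms $\phi,c\colon\Gamma\to\{\pm1\}$. The first records whether a symmetry is unitary or antiunitary, and the second whether it commutes or anticommutes with the Hamiltonian. We fix a subgroup $Z\subset\ker\phi\cap\ker c$, identified with a finite group of roots of unity containing $-1$, such that $\gamma\lambda\gamma^{-1}=\lambda^{\phi(\gamma)}$ for $\lambda\in Z$.

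A \emph{module} of a subgroup containing $Z$ is a finite-dimensional Hermitian space on which the subgroup acts unitarily or antiunitarily according to $\phi$, with $Z$ acting by scalars. \emph{$\Gamma$-bundles} are defined in the same way. All isomorphisms and embeddings are isometric.

\begin{assumption}\label{ass}
The group $\Gamma$ acts on a simplicial complex $X$ of dimension $d\leqslant3$, with finitely many orbits of simplices, and $Z$ acts trivially. The vertices carry an invariant colouring $\chi$ by $0,\dots,d$ which is injective on each simplex. Some normal subgroup $\Lambda\subset\ker\phi\cap\ker c$ of finite index in $\Gamma$ acts freely.
\end{assumption}

A colouring exists after one barycentric subdivision. The assumption covers all finite symmetry groups and all crystals (Appendix \ref{app:crystal}). The stabilizer $\Gamma_s$ of a simplex $s$ is finite and fixes $s$ pointwise. We list the vertices of a simplex by increasing colour and denote them by $0,1,\dots$ The letters $v,e,f,T$ stand for vertices, edges, triangles and tetrahedra. \emph{All families indexed by simplices are understood to be equivariant}, so they are determined by one member in each orbit.

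We enlarge $\Gamma$ to groups $\Gamma_1=\langle\Gamma,q\rangle\subset\Gamma_2=\langle\Gamma,q,r\rangle$ by adjoining unitary generators which act trivially on $X$ and satisfy
\[
q^2=r^2=1,\qquad qr=-rq,\qquad \gamma q=c(\gamma)q\gamma,\qquad\gamma r=c(\gamma)r\gamma .
\]
Their stabilizers are denoted by $\Gamma_{i,s}$. Let $\HH$ be the module of the finite group $\Gamma_2/\Lambda$ induced from $Z$. It contains every irreducible module of every $\Gamma_{i,s}$. We put $\HH^\infty=\bigcup_k\HH^k$. The space of embeddings of a $\Gamma_{1,s}$-module in $\HH^\infty$ is then weakly contractible.

\subsection{Automorphism groups}\label{sec:aut}
The modules of a finite group $F$ as above are those of a semisimple real algebra. Hence
\[
\Aut_F(W)=\prod_\rho U(n_\rho,\mathbb D_\rho),\qquad \mathbb D_\rho\in\{\R,\C,\mathbb H\},
\]
where $n_\rho$ is the multiplicity of the irreducible module $\rho$ and $\mathbb D_\rho$ is its commutant. The group of components is detected by the determinants of the orthogonal factors, and $\pi_2$ vanishes.

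A \emph{lift} of an element $g$ of the identity component is a preimage $\tilde g$ in the universal cover. It can be specified by a logarithm of $g$ in the Lie algebra. If $e^{L_1}\cdots e^{L_k}=1$, the product of the corresponding lifts is an element of $\pi_1$, whose components are as follows:
\begin{itemize}
\item in a factor $U(n)$, the integer $\frac1{2\pi i}\sum_j\tr L_j$;
\item in a factor $O(2)$, the total angle divided by $2\pi$;
\item in a factor $O(n)$ with $n\geqslant3$, the sign $\prod_j\exp\big(\frac14\sum_{a,b}(L_j)_{ab}e_ae_b\big)$, computed in the Clifford algebra with $e_a^2=1$.
\end{itemize}

We call $W$ \emph{ample} if $n_\rho\geqslant3$ for all $\rho$. For ample $W$ the groups $\Pi_j(F)=\pi_j(\Aut_F(W))$, $j=0,1$, are canonically independent of $W$. Let $R(F)$ be the Grothendieck group of modules. Each $\rho$ contributes one summand to these groups:
\[
\begin{array}{|c||c|c|c|}
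\hline
\mathbb D_\rho & R & \Pi_0 & \Pi_1\\ \hline\hline
\R & \Z & \Z_2 & \Z_2\\ \hline
\C & \Z & 0 & \Z\\ \hline
\mathbb H & \Z & 0 & 0\\ \hline
\end{array}
\]
Restriction to subgroups makes $R$, $\Pi_0$ and $\Pi_1$ coefficient systems in the sense of Bredon \cite{Bre}.

\subsection{Stable phases}
A (flattened) \emph{Hamiltonian} on a $\Gamma$-bundle is a continuous field of self-adjoint unitaries with $\gamma Q(x)\gamma^{-1}=c(\gamma)Q(\gamma x)$. Let $\mathsf M(X)$ be the space of Hamiltonians on $X\times\HH^\infty$ which are equal to $q$ on the orthogonal complement of some $\HH^k$. The group of \emph{stable phases} is
\[
\K(X)=\pi_0\,\mathsf M(X),
\]
with the addition given by the direct sum. This is Karoubi's form of the twisted equivariant $K$-group \cite{Kar,FM,Thi}.

A pair of Hamiltonians $(Q,Q_0)$ on any $\Gamma$-bundle $V$ has a class in $\K(X)$. To define it, regard $V$ as a $\Gamma_1$-bundle with $q=Q_0$, embed it in $X\times\HH^\infty$, and extend $Q$ by $q$. The class vanishes precisely when $Q$ and $Q_0$ become homotopic after the addition of a common summand.

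\subsection{Cut bundles}
In barycentric coordinates, let
\[
U_v=\{x\in X: x_v\geqslant x_{v'}\text{ for all }v'\},\qquad U_t=\bigcap_{v\in t}U_v .
\]
The \emph{dual cell} $U_t$ is a cone with apex at the barycentre $b_t$. For $t\subset s$ the set $U_t\cap s$ is a cube of dimension $\dim s-\dim t$, and these cubes decompose $X$.

\begin{definition}
A \emph{cut bundle} consists of continuous equivariant families of
\begin{itemize}
\item[(i)] finite-dimensional $q$-invariant subspaces $W_v(x)\subset\HH^\infty$, for $x\in U_v$, such that $W_0\supset W_1$ on $U_{01}$;
\item[(ii)] self-adjoint involutions $r_{01}(x)$ of $N_{01}(x)=W_0(x)\ominus W_1(x)$, for $x\in U_{01}$, which obey the same relations as $r$ and satisfy $r_{02}=r_{01}\oplus r_{12}$ on $U_{012}$.
\end{itemize}
It is \emph{gapped} if the $W_v$ also carry such involutions $r_v$, with $r_0=r_{01}\oplus r_1$ on $U_{01}$.
\end{definition}

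Thus the $W_v$ form a $\Gamma_1$-equivariant family and the $N_e$ a $\Gamma_2$-equivariant family. We write $\mathsf C(X)$ for the space of cut bundles and $K^{\rm cut}(X)$ for the Grothendieck group of $\pi_0\mathsf C(X)$. When $c=1$, the homotopy classes of cut bundles with $N_e=0$ and $q=1$ are just the isomorphism classes of $\Gamma$-bundles.

We fix a gapped reference object $O$, given by the constant subspaces $W_v=\HH^{L(d+1-\chi(v))}$ with their standard $r$. The integer $L\geqslant3$ will be enlarged when necessary.

A cut bundle $\xi$ defines a Hamiltonian $Q_\xi$ as follows. For $x\in X$ let $\epsilon>0$ be the solution of $\sum_v(x_v-\epsilon)_+=\frac12$, and define two points of the simplex of $x$ by
\[
x'_v=2\min(x_v,\epsilon),\qquad x''_v=2(x_v-\epsilon)_+ .
\]
Let $0,\dots,p$ be the vertices $v$ with $x'\in U_v$. They contain the support of $x''$. Put $\theta_i=\pi(x''_0+\dots+x''_{i-1})$ and
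\begin{equation}\label{eq:real}
Q_\xi(x)=\begin{cases}
q&\text{on }W_0(x')^\perp,\\
q\cos\theta_i+r_{i-1,i}(x')\sin\theta_i&\text{on }N_{i-1,i}(x'),\\
-q&\text{on }W_p(x').
\end{cases}
\end{equation}
Omitting a vertex with $x''_v=0$ does not change this operator, so $Q_\xi$ is continuous. The assignment is additive. If $\xi$ is gapped, we may shrink all the angles to zero, including the angle $\pi$ on $W_p$. This gives a canonical homotopy from $Q_\xi$ to $q$.

\section{Lattice fields and the generalized FKMM invariant}\label{sec:lattice}

\subsection{Lattice fields}
A \emph{type} $n$ is a family of $\Gamma_{1,v}$-modules $W_v$ and $\Gamma_{2,e}$-modules $N_e$ for which there exist isomorphisms
\[
u_{01}\colon N_{01}\oplus W_1\to W_0,\qquad a_{012}\colon N_{01}\oplus N_{12}\to N_{02}
\]
of $\Gamma_{1,01}$-modules and of $\Gamma_{2,012}$-modules respectively. A choice $(u,a)$ of them is a system of \emph{links}. For a simplex $s=(0\dots p)$ put
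\[
G_s=\Aut_{\Gamma_{1,s}}(W_0),\qquad G'_s=\Aut_{\Gamma_{2,s}}(N_{0p}),
\]
and define the compact Lie groups
\[
\G^p=\prod_{\dim s=p}G_s\;\times\prod_{\dim s=p+1}G'_s\qquad(0\leqslant p\leqslant3),
\]
with one factor for each orbit. The \emph{holonomy} of a system of links is the element of $\G^2$ with components
\begin{equation}\label{eq:hol}
\begin{aligned}
h_{012}&=u_{01}(1\oplus u_{12})(a_{012}^{-1}\oplus1)u_{02}^{-1},\\
\alpha_{0123}&=a_{023}(a_{012}\oplus1)(1\oplus a_{123}^{-1})a_{013}^{-1}.
\end{aligned}
\end{equation}

The links allow us to extend automorphisms of summands by the identity. For automorphisms $g$ of $W_1$ and $m$ of $N_{0p}$ we write
\[
[g]=u_{01}(1\oplus g)u_{01}^{-1},\qquad[m]=u_{0p}(m\oplus1)u_{0p}^{-1}.
\]
Similarly, $\langle m\rangle$ denotes the extension to $N_{03}$ of an automorphism of $N_{02}$ or $N_{13}$, by means of $a_{023}$ or $a_{013}$. Expanding $u_{01}(1\oplus u_{12})(1\oplus1\oplus u_{23})$ in two ways gives the Bianchi identity
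\begin{equation}\label{eq:bianchi}
h_{012}\,h_{023}\,[\alpha_{0123}]=[h_{123}]\,h_{013}.
\end{equation}

\begin{definition}
A \emph{lattice field} $\xi$ is a system of links whose holonomy lies in the identity component of $\G^2$, together with a lift $(\tilde h,\tilde\alpha)$ of the holonomy. Its \emph{defect} is the element $\beta(\xi)\in\pi_1\G^3$ with components
\begin{equation}\label{eq:defect}
\tilde h_{012}\,\tilde h_{023}\,[\tilde\alpha_{0123}]\,\tilde h_{013}^{-1}\,[\tilde h_{123}]^{-1}.
\end{equation}
The field is \emph{closed} if $\beta(\xi)=0$.
\end{definition}

The group $\G^0$ acts by the \emph{gauge transformations}
\[
u_{01}\mapsto k_0u_{01}(l_{01}\oplus k_1)^{-1},\qquad a_{012}\mapsto l_{02}a_{012}(l_{01}\oplus l_{12})^{-1},
\]
which conjugate the holonomy and its lift. Two lattice fields are \emph{equivalent} if, after an identification of their modules, they are related by a gauge transformation and a continuous deformation.

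The group $\G^1$ acts freely and transitively on the links by $(u,a)\mapsto(gu,ma)$. By \eqref{eq:hol}, the holonomy changes into
\begin{equation}\label{eq:change}
g_{01}\,[g_{12}]\,h_{012}\,[m_{012}]^{-1}g_{02}^{-1},\qquad
m_{023}\,\langle m_{012}\rangle\,\alpha_{0123}\,\langle m_{123}\rangle^{-1}m_{013}^{-1},
\end{equation}
where the brackets refer to the original links.

On $\pi_0\G^\bullet$ and $\pi_1\G^\bullet$ these formulas induce the coboundary operators
\begin{equation}\label{eq:delta}
\begin{aligned}
\delta(k,l)&=(k_0-k_1-l_{01},\;\; l_{02}-l_{01}-l_{12}),\\
\delta(g,m)&=(g_{01}+g_{12}-g_{02}-m_{012},\;\; m_{023}+m_{012}-m_{123}-m_{013}),\\
\delta(h,\alpha)&=h_{012}+h_{023}+\alpha_{0123}-h_{013}-h_{123}.
\end{aligned}
\end{equation}
Each term is mapped to the group of the ambient simplex by restriction and extension by the identity. On $\pi_0$ the operators do not depend on the links. On $\pi_1$ they depend only on the connected component of the links.

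\subsection{From cut bundles to lattice fields}

\begin{proposition}\label{prop:sample}
There is a bijection, compatible with direct sums, between the homotopy classes of cut bundles and the equivalence classes of closed lattice fields.
\end{proposition}

\begin{proof}
\emph{Step 1: transition functions.} Since $U_t$ contracts $\Gamma_t$-equivariantly to $b_t$, we can trivialize $W_v$ over $U_v$ and $N_e$ over $U_e$. The trivializations are unique up to homotopy and the action of $\G^0$. The decompositions $W_0=N_{01}\oplus W_1$ and $N_{02}=N_{01}\oplus N_{12}$ become equivariant functions $u_e$ on $U_e$ and $a_f$ on $U_f$, such that $h_f=1$ on $U_f$ and $\alpha_T=1$ on $U_T$. Call such a family a \emph{cocycle}.

To recover a cut bundle from a cocycle we need compatible embeddings of the $W_v$ in $\HH^\infty$. We construct them on the cubes $U_t\cap s$, in order of increasing dimension. On each cube we need a map, prescribed on the boundary, into the space of $\Gamma_{1,s}$-embeddings of $W_v$, where $v$ is the first vertex of $t$. This space is weakly contractible. Hence the embeddings exist, also for a path of cocycles with prescribed embeddings at its ends. So the homotopy classes of cut bundles of type $n$ are the $\G^0$-orbits of components of the space of cocycles.

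\emph{Step 2: sampling.} Given a cocycle, take $u_e(b_e)$ and $a_f(b_f)$ as links. In the formula for $h_f$, slide the arguments of the three functions $u_e$ from $b_f$ to $b_e$. This gives a path from $1$ to $h_f$ in $G_f$, and hence a lift $\tilde h_f$. Sliding the arguments of the $a_f$ from $b_T$ to $b_f$ gives $\tilde\alpha_T$.

To see that the field is closed, fix $T$ and let the arguments of all the $u_e$ and $a_f$ vary independently in the cubes $U_e\cap T$ and $U_f\cap T$. The parameter space is contractible. So the holonomies have unique continuous lifts which are trivial when all arguments equal $b_T$, and these lifts satisfy \eqref{eq:bianchi} everywhere. The lift of $h_f$ stays trivial when all its arguments move together from $b_T$ to $b_f$. Therefore, at the barycentres, these lifts are the sampled ones.

\emph{Step 3: the fibres of sampling.} We rebuild a cocycle from a closed lattice field in three stages.

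(a) In a triangle $f$ we choose $u_e$ on the three segments $[b_e,b_f]$, subject to $h_f=1$ at $b_f$. The paths $u_{01}$ and $u_{12}$ are free. Both ends of $u_{02}$ are then prescribed, and its homotopy classes correspond to the lifts of $h_f$. The choices which induce the given lift form a non-empty connected space.

(b) In a tetrahedron $T$ we choose $a_f$ on the four segments $[b_f,b_T]$, subject to $\alpha_T=1$ at $b_T$. For the same reason, the choices which induce $\tilde\alpha_T$ form a non-empty connected space.

(c) It remains to define $u_e$ on the six squares $U_e\cap T$. It is already given on two sides of each square. Extend $u_{01}$, $u_{12}$ and $u_{23}$ arbitrarily. The equations $h_{012}=1$ and $h_{123}=1$ prescribe $u_{02}$ and $u_{13}$ on a third side, and we extend these too. All these choices form contractible spaces. Finally, $h_{023}=1$ and $h_{013}=1$ prescribe $u_{03}$ on its two remaining sides, consistently at $b_T$ by \eqref{eq:bianchi}. Thus $u_{03}$ is given on the boundary of its square.

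Cut this boundary open at $b_{03}$ and repeat the argument of Step 2, with the resulting interval in place of the square. The sampled lifts of $h_{023}$ and $h_{013}$ occur at opposite ends of the interval. Passing from one end to the other multiplies the lift of $h_{013}$ by the inverse of the class of the boundary loop. Hence this class is, up to sign, the defect \eqref{eq:defect}, which is zero. So the loop can be filled, and the space of fillings is connected because $\pi_2(G_T)=0$.

Each stage is a fibration over the preceding one with non-empty connected fibres. Therefore sampling is a bijection on components. It commutes with $\G^0$ and with direct sums.
\end{proof}

\subsection{The invariant}
The central subgroup $\pi_1\G^2$ acts on lattice fields by changing the lift, and
\begin{equation}\label{eq:betaz}
\beta(z\xi)=\beta(\xi)+\delta z .
\end{equation}

Let $\xi$ and $\xi'$ be fields whose links lie in the same component. Then the links of $\xi$ are obtained from those of $\xi'$ by an element $(g,m)$ of the identity component of $\G^1$. Choose a lift $(\tilde g,\tilde m)$ and insert it in \eqref{eq:change}, together with the lifted holonomy of $\xi'$. The result is a second lift of the holonomy of $\xi$. It is the one obtained by deforming $\xi'$ along a path which represents $(\tilde g,\tilde m)$.

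\begin{definition}\label{def:kappa}
The \emph{generalized FKMM cochain} $\kappa(\xi,\xi')\in\pi_1\G^2$ is the ratio of the lift carried by $\xi$ to this second lift.
\end{definition}

Changing $(\tilde g,\tilde m)$ changes $\kappa$ by an element of $\delta\pi_1\G^1$. Modulo this subgroup, $\kappa(\xi,\xi'')=\kappa(\xi,\xi')+\kappa(\xi',\xi'')$.

Fix a type $n$ and one system of links, and let $\omega\in\pi_0\G^2$ be the component of its holonomy. Label the components of the space of links by $w\in\pi_0\G^1$, relative to this system. Put
\[
\mathcal W_n=\{w\in\pi_0\G^1:\delta w=\omega\}\big/\delta\pi_0\G^0,\qquad
S_n=\ker(\delta\colon\pi_0\G^0\to\pi_0\G^1).
\]
For each element of $\mathcal W_n$ choose a representative $w$ and a lattice field $\xi_w$ with links in the component $w$. Put
\[
\mathcal T_w=\{z\in\pi_1\G^2:\delta z=-\beta(\xi_w)\}\big/\delta\pi_1\G^1 .
\]
An element $[k]\in S_n$ acts on $\mathcal T_w$ by $z\mapsto k_*z+\kappa(k\xi_w,\xi_w)$, where $k_*$ is induced by conjugation.

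\begin{theorem}\label{thm:unstable}
The equivalence classes of closed lattice fields of type $n$, and hence the homotopy classes of cut bundles of type $n$, are in bijection with
\[
\bigsqcup_{w\in\mathcal W_n}\mathcal T_w/S_n .
\]
The class of $\xi$ is found by gauging its links into the component of some $\xi_w$ and computing $\kappa(\xi,\xi_w)$. The same holds for arbitrary lattice fields if the equation in the definition of $\mathcal T_w$ is dropped.
\end{theorem}

\begin{proof}
By \eqref{eq:change}, the holonomy on the component $w$ lies in the identity component exactly when $\delta w=\omega$; recall that $\pi_0\G^2$ has exponent two. A gauge transformation $k$ changes $w$ by $\delta[k]$. Thus every field can be gauged into the component of exactly one $\xi_w$, and the remaining freedom is $S_n$.

Over this component the lattice fields form a covering space, and $\pi_1\G^2$ acts freely and transitively on its fibres. By \eqref{eq:change}, the monodromy of $y\in\pi_1\G^1$ is $\delta y$. Hence $\kappa(\cdot,\xi_w)$ identifies the components of the covering with $\pi_1\G^2/\delta\pi_1\G^1$. The defect is constant along deformations, so \eqref{eq:betaz} shows that the closed fields correspond to $\mathcal T_w$. Finally,
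\[
\kappa(k\xi,\xi_w)=\kappa(k\xi,k\xi_w)+\kappa(k\xi_w,\xi_w)=k_*\kappa(\xi,\xi_w)+\kappa(k\xi_w,\xi_w).\qedhere
\]
\end{proof}

\subsection{The Grothendieck group}\label{sec:groth}
For $A=R,\Pi_0,\Pi_1$ put
\[
D^p(A)=\prod_{\dim s=p}A(\Gamma_{1,s})\;\times\prod_{\dim s=p+1}A(\Gamma_{2,s})\qquad(p\geqslant0),
\]
again with one factor for each orbit, and with the coboundary \eqref{eq:delta}. Up to signs, this is the mapping cone of the restriction map between two Bredon cochain complexes, with its term of degree $-1$ removed.

Types, up to isomorphism, are the non-negative cocycles in $D^0(R)$. Call a type \emph{ample} if all its modules are ample. For instance, the type $n_O$ of $O$ is ample. For an ample type one has $\pi_j\G^p=D^p(\Pi_j)$ and $k_*=1$. The lattice field of $O$ has identity links and trivial lifts.

\begin{lemma}\label{lem:cancel}
Let $n$ be ample and let $\zeta$ be a lattice field of type $n'$. Then $\xi\mapsto\xi\oplus\zeta$ is a bijection from the classes of lattice fields of type $n$ to those of type $n+n'$.
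\end{lemma}

\begin{proof}
The inclusions of the groups $\G^p$ induce isomorphisms on $\pi_0$ and $\pi_1$ which commute with $\delta$. The holonomy of $\zeta$ lies in the identity component, so $\omega$ is unchanged. We may therefore take the fields $\xi_w\oplus\zeta$ as references. Since $\kappa(\xi\oplus\zeta,\xi'\oplus\zeta)=\kappa(\xi,\xi')$, Theorem \ref{thm:unstable} gives the claim.
\end{proof}

In particular, every lattice field $\xi$ has a complement $\xi'$ of ample type such that $\xi\oplus\xi'$ is equivalent to a multiple of $O$. If $\xi$ is closed, so is $\xi'$.

We now make three finite sets of choices.

\begin{enumerate}
\item Let $n\in D^0(R)$ be a cocycle, and add a multiple of $n_O$ to make it an ample type. The class of $\omega$ in $D^2(\Pi_0)/\delta D^1(\Pi_0)$ is independent of the links, is additive, and vanishes for $O$. It thus defines a homomorphism on the cocycles. Choose a basis $n_1,\dots,n_\ell$ of its kernel. Enlarge $O$ so that all $n_i+n_O$ are ample, and choose lattice fields $\xi_i$ of these types.

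\item Choose cocycles $w_1,\dots,w_{\ell'}$ which form a basis of the $\Z_2$-vector space $H^1(D(\Pi_0))$. Choose fields $\eta_j$ of type $n_O$ whose links lie in the component $w_j$, relative to those of $O$. Since $2w_j=0$, we can put
\[
\varepsilon_j=\kappa(\eta_j\oplus\eta_j,\,O\oplus O)\in D^2(\Pi_1).
\]

\item Choose gauge transformations $k^{(i)}$ of $O$ which represent a basis of $H^0(D(\Pi_0))$, and put
\[
\Delta_i=\kappa(k^{(i)}O,\,O)\in D^2(\Pi_1).
\]
\end{enumerate}

Define
\begin{equation}\label{eq:E}
\begin{gathered}
\mathcal E=\Z^\ell\oplus\Z^{\ell'}\oplus D^2(\Pi_1),\\
\beta(\mu,\nu,z)=\sum_i\mu_i\beta(\xi_i)+\sum_j\nu_j\beta(\eta_j)+\delta z\;\in D^3(\Pi_1).
\end{gathered}
\end{equation}
Let $\mathcal R_0\subset\mathcal E$ be the subgroup generated by
\begin{equation}\label{eq:R0}
(0,2\mathbf e_j,-\varepsilon_j),\qquad(0,0,\Delta_i),\qquad(0,0,\delta y)\quad\big(y\in D^1(\Pi_1)\big),
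\end{equation}
where $\mathbf e_j$ is the standard basis of $\Z^{\ell'}$.

The \emph{coordinates} $\mathbf x(\xi)=(\mu,\nu,z)\in\mathcal E$ of a lattice field $\xi$ are computed in three steps.
\begin{itemize}
\item[(C1)] Write the type of $\xi$ as $\sum_i\mu_in_i$. Form the two fields
\[
\xi'=O\oplus\xi\oplus\bigoplus_{\mu_i<0}|\mu_i|\,\xi_i\oplus\bigoplus_{\mu_i>0}\mu_iO,\qquad
\xi''=O\oplus\bigoplus_{\mu_i>0}\mu_i\,\xi_i\oplus\bigoplus_{\mu_i<0}|\mu_i|\,O .
\]
They have the same ample type. Identify their modules.
\item[(C2)] The components of their links differ by a cocycle in $D^1(\Pi_0)$. Write its class as $\sum_j\nu_jw_j$ with $\nu_j\in\{0,1\}$. Add $\bigoplus_j\nu_jO$ to $\xi'$ and $\bigoplus_j\nu_j\eta_j$ to $\xi''$.
\item[(C3)] Gauge the links of $\xi'$ into the component of those of $\xi''$, and put $z=\kappa(\xi',\xi'')$.
\end{itemize}

\begin{proposition}\label{prop:groth}
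The coordinates induce an isomorphism
\[
K^{\rm cut}(X)\simeq\ker\beta/\mathcal R_0 .
\]
\end{proposition}

\begin{proof}
Let $\widehat K$ be the Grothendieck group of the classes of all lattice fields, closed or not. For a field $\xi$ of ample type and $z\in D^2(\Pi_1)$, the fields $z\xi\oplus O$ and $\xi\oplus zO$ coincide. Hence $[z\xi]-[\xi]=[zO]-[O]$, and this element is additive in $z$. We obtain a homomorphism $\mathcal E\to\widehat K$,
\[
(\mu,\nu,z)\longmapsto\sum_i\mu_i\big([\xi_i]-[O]\big)+\sum_j\nu_j\big([\eta_j]-[O]\big)+[zO]-[O].
\]
It kills \eqref{eq:R0} by Theorem \ref{thm:unstable}. By construction it sends $\mathbf x(\xi)$ to $[\xi]$, so it is surjective.

Suppose that $(\mu,\nu,z)$ maps to zero. Comparing types gives $\mu=0$. On the elements of $\widehat K$ of type zero, the difference of the components of the links defines a homomorphism to $H^1(D(\Pi_0))$. So all $\nu_j$ are even, and modulo $\mathcal R_0$ we may assume $\nu=0$. Then $[zO]=[O]$, and Lemma \ref{lem:cancel} shows that $zO$ is equivalent to $O$. The group $S_{n_O}=H^0(D(\Pi_0))$ acts by translations, so Theorem \ref{thm:unstable} gives $z\in\delta D^1(\Pi_1)+\langle\Delta_i\rangle$. Thus $\widehat K\simeq\mathcal E/\mathcal R_0$. Under this isomorphism the defect becomes \eqref{eq:E}.

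It remains to identify $K^{\rm cut}(X)$, which by Proposition \ref{prop:sample} is the Grothendieck group of closed fields, with the kernel of the defect. Suppose that $\xi$ and $\xi'$ are closed and have the same class in $\widehat K$. By Lemma \ref{lem:cancel}, $\xi\oplus O$ and $\xi'\oplus O$ are equivalent. This proves injectivity. Since complements exist, every element of $\widehat K$ has the form $[\xi]-k[O]$ with $\xi$ of ample type. If its defect vanishes, then $\xi$ is closed. This proves surjectivity.
\end{proof}

\section{Classification of the topological phases}\label{sec:phases}

\subsection{Gapped cut bundles}
Everything up to Lemma \ref{lem:cancel} remains valid when $\Gamma_1$ is replaced by $\Gamma_2$ in the definition of types, links and lattice fields. The closed fields so obtained describe the gapped cut bundles, and we call them \emph{gapped}. Forgetting $r$ on the modules $W_v$ turns them into ordinary closed fields.

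\begin{lemma}\label{lem:gapped}
Let $W_v$ be ample $\Gamma_{2,v}$-modules such that each difference $[W_0]-[W_1]\in R(\Gamma_{2,01})$ is the class of an ample module. Then there is exactly one class of gapped fields with these vertex modules.
\end{lemma}

\begin{proof}
The modules $N_e$ are determined. The complexes $D(\Pi_j)$ are now truncated cones of an identity map, so they are exact in positive degrees. The class $\omega$ is a cocycle by \eqref{eq:bianchi}. Hence $\mathcal W_n$ and $\mathcal T_w$ are single points.
\end{proof}

Let $v$ run over representatives of the vertex orbits, and $\rho$ over the irreducible $\Gamma_{2,v}$-modules. Let $O_{v,\rho}$ be a gapped field whose vertex modules are those of $O$, with $\rho$ added along the orbit of $v$. It exists when $L$ is large. To find it, one chooses any links and solves the two linear equations of Theorem \ref{thm:unstable}.

If the vertex modules of a gapped field $\xi$ have multiplicities $m_{v,\rho}$, the uniqueness in Lemma \ref{lem:gapped} gives
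\begin{equation}\label{eq:gapped}
[\xi]=\sum_{v,\rho}m_{v,\rho}\big([O_{v,\rho}]-[O]\big)\qquad\text{in }K^{\rm cut}(X).
\end{equation}

\subsection{The group of phases}
For a $\Gamma_1$-submodule $W\subset\HH^\infty$, let $Q_W$ be the operator equal to $-q$ on $W$ and to $q$ on $W^\perp$. At a vertex one has $Q_\xi(v)=Q_{W_v}$. Let $X^0$ be the set of vertices, and let
\[
\mathsf P(X)=\mathsf M(X)\times_{\mathsf M(X^0)}\mathsf C(X^0)
\]
be the space of Hamiltonians which have the form $Q_{W_v}$ at every vertex. Since $\mathsf M(X)\to\mathsf M(X^0)$ is a fibration, this is a homotopy pullback. The map $\xi\mapsto Q_\xi$ defines
\[
\Phi\colon\mathsf C(X)\longrightarrow\mathsf P(X).
\]
It intertwines the direct sum with $O$ on the left and the direct sum with $\Phi(O)$ on the right. The following result is proved in Appendix \ref{app:bott}.

\begin{proposition}\label{prop:compare}
The map $\Phi$ induces a weak homotopy equivalence between the mapping telescopes of these two stabilization maps.
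\end{proposition}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Under Assumption \ref{ass}, let $\mathcal E$ and $\beta$ be given by \eqref{eq:E}. Let $\mathcal R\subset\mathcal E$ be generated by the elements \eqref{eq:R0} and by the elements $\mathbf x(O_{v,\rho})-\mathbf x(O)$. Then
\[
\K(X)\simeq\ker\beta/\mathcal R .
\]
For every cut bundle $\xi$, the class of $Q_\xi$ corresponds to the coordinates of the lattice field of $\xi$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:groth} and \eqref{eq:gapped}, it suffices to show that $\xi\mapsto Q_\xi$ maps $K^{\rm cut}(X)$ onto $\K(X)$, and that its kernel is generated by the gapped classes. We already know that these lie in the kernel.

Let $Q\in\mathsf M(X)$. At a vertex, $Q(v)$ is an orthogonal sum of $q$, of $-q$ and of operators $q\cos\theta+r\sin\theta$ with $0<\theta<\pi$; see \eqref{eq:angle} below. Moving each $\theta$ to $0$ deforms it into some $Q_{W_v}$. Extending this deformation over $X$, we may assume $Q\in\mathsf P(X)$. By Proposition \ref{prop:compare}, the sum of $Q$ and a multiple of $Q_O$ is homotopic to some $Q_\xi$. Since $Q_O$ is null-homotopic, the map is surjective.

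Every element of $K^{\rm cut}(X)$ has the form $[\xi]-k[O]$. Suppose that it lies in the kernel, and choose a homotopy from $q$ to $Q_\xi$. Its restrictions to the vertices are paths $\lambda_v$ from $q$ to $Q_{W_v}$. Add enough copies of $O$, with their canonical homotopies. By Bott periodicity (Theorem \ref{thm:bott}), each $\lambda_v$ is then homotopic, with fixed ends, to the path $q\cos\theta+r_v\sin\theta$ for some involution $r_v$ which makes $W_v$ a $\Gamma_{2,v}$-module.

After adding more copies of $O$, Lemma \ref{lem:gapped} provides a gapped cut bundle $\xi'$ with the vertex data $(W_v,r_v)$. View $\mathsf P(X)$ as a homotopy pullback. The chosen homotopy for $\xi$ and the canonical homotopy for $\xi'$ connect $\Phi(\xi)$ and $\Phi(\xi')$ to the same point, namely $(q,(\lambda_v),(W_v))$. Proposition \ref{prop:compare} then gives $[\xi]=[\xi']$.
\end{proof}

\begin{remark}
The input of Theorem \ref{thm:main} is a triangulation and the irreducible modules of the stabilizers. Links are found by solving linear equations and taking unitary parts. All entries of $\beta$ and $\mathcal R$ are then obtained from \eqref{eq:hol}, \eqref{eq:defect} and \eqref{eq:change} by the rules of Section \ref{sec:aut}, together with linear algebra over $\Z$ and $\Z_2$. The group $\K(X)$ is read off from a Smith normal form.
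\end{remark}

\subsection{The invariant of a given Hamiltonian}
Let $Q$ and $Q_0$ be Hamiltonians on $X\times\HH'$, where $\HH'$ is a $\Gamma$-module, as is the case for a tight-binding model. Write $q=Q_0(x)$. The operator
\[
\Theta=\arccos\tfrac12(Qq+qQ)
\]
has spectrum in $[0,\pi]$ and commutes with $Q$, $q$ and the symmetries. The operator $Q-q\cos\Theta=\frac12(Q-qQq)$ anticommutes with $q$, and its square is $\sin^2\Theta$. Therefore
\begin{equation}\label{eq:angle}
Q=q\cos\Theta+r\sin\Theta ,
\end{equation}
where $r$ is defined on the spectral subspace $0<\Theta<\pi$ and satisfies the relations of $\Gamma_2$.

Fix disjoint closed intervals $I_0<\dots<I_d$ of positive length inside $(0,\pi)$. For each vertex choose, invariantly, a \emph{cut} $\vartheta_v\in I_{\chi(v)}$ as far as possible from the spectrum of $\Theta(v)$. If the triangulation is fine, $\vartheta_v$ avoids the spectrum on all of $U_v$. Let $W_v(x)$ be the spectral subspace $\Theta(x)>\vartheta_v$, which consists of the \emph{inverted bands}. Then $N_{01}(x)$ is the spectral subspace $\vartheta_0<\Theta(x)<\vartheta_1$, and it carries the involution $r$.

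To \emph{transport} $W_v$ from $y$ to a nearby point $x$, take the orthogonal projection $A\colon W_v(y)\to W_v(x)$, replace it by $A+q(x)Aq(y)$, and take the unitary part. For $N_e$, average in the same way over $r$ as well.

Now take $W_v(v)$ and $N_e(b_e)$ as modules. Define the link $u_{01}$ by transporting $W_1$ from the vertex $1$ to $b_{01}$, where $N_{01}\oplus W_1=W_0$, and then transporting $W_0$ to the vertex $0$. Define $a_{012}$ in the same way through $b_{012}$.

\begin{theorem}\label{thm:formula}
On every sufficiently fine barycentric subdivision of $X$, these links and the principal logarithms of their holonomies form a closed lattice field. Its coordinates {\rm(C1)--(C3)} represent the class of $(Q,Q_0)$ in $\ker\beta/\mathcal R$. They depend only on the values of $Q$ and $Q_0$ at the barycentres, and they form a complete invariant of the stable phase.
\end{theorem}

\begin{proof}
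The distance from $\vartheta_v$ to the spectrum of $\Theta(v)$ has a positive lower bound which depends only on $\dim\HH'$ and on the intervals. The quotient $X/\Gamma$ is compact. Hence the oscillations of the spectral projections, of $q$ and of $r$ on the dual cells tend to zero uniformly with the mesh.

After an embedding in $X\times\HH^\infty$, the spaces $W_v(x)$ thus form a cut bundle $\xi$. The transports trivialize it equivariantly, and the links above are the ones sampled in Proposition \ref{prop:sample}. The paths which define the sampled lifts stay close to the identity. So these lifts are given by the principal logarithms.

It remains to show that $Q_\xi$ is homotopic to $Q$. By \eqref{eq:real}, the operator $Q_\xi(x)$ is obtained from \eqref{eq:angle} at the point $x'$ by replacing $\Theta$ with $F_x(\Theta)$, where
\[
F_x(\theta)=\pi\sum_{v\,:\,\vartheta_v<\theta}x''_v .
\]
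The jumps of $F_x$ avoid the spectrum of $\Theta(x')$. Moreover, $F_x=0$ near $0$ and $F_x=\pi$ near $\pi$. The linear interpolation between $F_x(\theta)$ and $\theta$ therefore gives a continuous homotopy from $Q_\xi$ to $x\mapsto Q(x')$. The map $x\mapsto x'$ is equivariantly homotopic to the identity. Theorem \ref{thm:main} concludes the proof.
\end{proof}

If $c=1$ we may take $Q_0=1$. Then $N_e=0$, and $W_v$ is the occupied bundle. The same lattice field, inserted in Theorem \ref{thm:unstable}, determines this bundle up to isomorphism, without any stabilization.

\section{Examples and applications}\label{sec:examples}

\subsection{``Quaternionic'' vector bundles}
Let $\Gamma=\Z_4$ be generated by an antiunitary element of square $-1$, and consider $\Gamma$-bundles of rank $2m$. Then $G_s=Sp(m)$ on the fixed simplices and $G_s=U(2m)$ on the others. All these groups are connected. The complex $\pi_1\G^\bullet$ is the Bredon complex of the coefficient system which is $0$ on fixed orbits and $\Z$, with the sign action, on free orbits.

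With the product bundle as reference, Theorem \ref{thm:unstable} identifies the isomorphism classes with the second cohomology of this complex. The invariant is
\[
\kappa_{012}=\frac1{2\pi i}\big(\tr\log h_{012}-\tr\log u_{01}-\tr\log u_{12}+\tr\log u_{02}\big),
\]
where the logarithms on fixed simplices are taken in the Lie algebra of $Sp(m)$. Up to the sign convention, this is the Chern cocycle of the determinant line bundle, trivialized over the fixed set. We recover \eqref{eq:DG} in the Bredon form of \cite{DG2}.

\subsection{Three-dimensional invariants}
Let $\Gamma$ be generated by $Z$ and a chiral symmetry, acting trivially on $X$ (class AIII). Then $\Gamma_1$ has one irreducible module. The group $\Gamma_2$ has two, and both restrict to that of $\Gamma_1$. All are of complex type. Thus $D(\Pi_1)$ is the truncated cone of the sum map $\Z^2\to\Z$, and
\[
H^2(D(\Pi_1))=H^3(X,\Z).
\]
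This is the group of the three-dimensional winding number. It is computed here from traces of logarithms, as in \cite{Sh1}.

Add an antiunitary symmetry of square $+1$ which fixes $X$, commutes with the Hamiltonian and anticommutes with the chiral symmetry. The same three modules become of real type, and $H^2(D(\Pi_1))=H^3(X,\Z_2)$. This contribution of $\pi_3(U/O)$ is computed from signs in spin groups. In both cases a third homotopy group of the space of Hamiltonians has become a fundamental group of $G'_T$.

\subsection{A twofold rotation with time reversal}
Let $X=\mathbb T^3$. Let $\Gamma$ be generated by a unitary rotation $(k_1,k_2,k_3)\mapsto(-k_1,-k_2,k_3)$ and by the time reversal $k\mapsto-k$, which commute and have square $-1$. Let $Y$ be the union of the planes $k_3=0$ and $k_3=\pi$. For $\Gamma$-bundles of rank $2m$, the group $G_s$ is $U(m)$ at the eight fixed points and $O(2m)$ on the rest of $Y$. Outside $Y$ it is $U(m)\times U(m)$ on the rotation axes and $U(2m)$ elsewhere.

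The quotient of each plane is a sphere with a set $F$ of four marked points. On it, $\pi_0\G^\bullet$ computes $H^\bullet(S^2,F;\Z_2)$. Hence $S_n=0$, and there are $2^3$ values of $w$, since a product bundle exists. For $m\geqslant2$ the second cohomology of $\pi_1\G^\bullet$ is $\Z_2$. For $m=1$ this is the complex of a local system on $S^2$ with fibre $\Z$, so its second cohomology is $\Z$.

The quotient of $X\setminus Y$ is $S^2\times(0,\pi)$, and the axes contribute relative cohomology only in degree one. So the relative complex has $H^2=0$ and $H^3=\Z$. The relative class of the defect is the difference of the sums $\frac1{2\pi i}\sum_f\tr\log h_f$ over the two spheres. Both sums vanish, because the logarithms are real and antisymmetric. Restriction to $Y$ is therefore a bijection on isomorphism classes, and as sets
\[
{\rm Vec}^{2}_\Gamma(\mathbb T^3)\simeq(\Z_2^3\times\Z)^2,\qquad
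{\rm Vec}^{2m}_\Gamma(\mathbb T^3)\simeq(\Z_2^3\times\Z_2)^2\quad(m\geqslant2).
\]
For a single plane and $m\geqslant2$, the sixteen classes agree with the stable group $\Z\oplus\Z_2^4$ studied in \cite{Sh2}.

\subsection{Physical applications}
Theorems \ref{thm:main} and \ref{thm:formula} apply to insulators and superconductors with any magnetic space group and any pairing symmetry. They also give a test for the existence of symmetric Wannier functions, the basic question of topological quantum chemistry \cite{Bra,PWV}. As observed in \cite{Sh3}, what such a test requires is a complete set of invariants.

\begin{corollary}
Consider an isolated group of bands of a finite-range periodic Hamiltonian, with $d\leqslant3$ and $c=1$. Finitely many evaluations of the invariants of Theorems \ref{thm:unstable} and \ref{thm:main} decide whether it has a symmetric, exponentially localized Wannier basis. They also decide whether it acquires one after the addition of atomic bands.
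\end{corollary}

\begin{proof}
Such a basis is a real-analytic equivariant isomorphism onto the occupied bundle from the Bloch bundle of a band representation. By definition, the latter is a finite sum of modules induced from site-symmetry groups. A continuous isomorphism suffices. Indeed, approximate it by a trigonometric polynomial, average over the point group, compose with the analytic spectral projection, and take the unitary part.

A space group has finitely many conjugacy classes of finite subgroups. So there are finitely many band representations of a given rank, and Theorem \ref{thm:unstable} compares the occupied bundle with each of them. Every $\Gamma$-bundle is a direct summand of a band representation. The second question therefore asks whether the class of the bands lies in the subgroup of $\K(X)$ generated by the band representations, and Theorem \ref{thm:main} decides this.
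\end{proof}

\appendix

\section{A short reminder about crystals}\label{app:crystal}

Let $\mathcal S$ be the symmetry group of a crystal. It may contain spin rotations, antiunitary elements, particle-hole symmetries and finitely many scalar phases. It contains a normal subgroup $\mathsf L\simeq\Z^d$ of finite index, consisting of lattice translations with $\phi=c=1$. Each $g\in\mathcal S$ acts on space by an isometry $y\mapsto R_gy+a_g$. Averaging the cocycle $a_g$ over the point group gives an origin for which $a_g\in\frac1n\mathsf L$ for all $g$. We take $n$ even and so large that the scalars in $\mathcal S$ are $n$-th roots of unity.

For $k\in\R^d$, let $V_k$ be the Bloch fibre on which $l\in\mathsf L$ acts by $e^{-ik\cdot l}$. The element $g$ maps $V_k$ to $V_{gk}$, where $gk=\phi(g)R_gk$. The operators
\[
\hat g=e^{i(gk)\cdot a_g}\,g\colon V_k\to V_{gk}
\]
satisfy $\hat g\hat h=\widehat{gh}$ and are trivial on $\mathsf L$. For a reciprocal lattice vector $b$, let $\mathsf t_b\colon V_k\to V_{k+b}$ be the identity map. Then
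\[
\hat g\,\mathsf t_b=e^{i(gb)\cdot a_g}\,\mathsf t_{gb}\,\hat g ,
\]
and the phase is an $n$-th root of unity.

These relations define a group $\Gamma$, generated by the $\hat g$, the $\mathsf t_b$ and the group $Z$ of $n$-th roots of unity. It acts on $X=\R^d$ through a crystallographic group, so $X$ has an invariant triangulation. The elements $\mathsf t_{nb}$ form a subgroup $\Lambda$ as in Assumption \ref{ass}. The $\Gamma$-bundles over $\R^d$ are exactly the twisted equivariant bundles over the Brillouin torus.

\section{Cut bundles and Bott periodicity}\label{app:bott}

We use the periodicity theorem in its Clifford form. Let $\Gamma$ be finite, let $M=\mathsf M({\rm point})$, and let $N\subset\HH^\infty$ be a $\Gamma_1$-submodule. Let $\mathsf I(N)$ be the space of involutions $r$ which make $N$ a $\Gamma_2$-module. Let $\Omega(N)$ be the space of paths in $M$ from $q$ to $Q_N$. The \emph{Bott map} $\mathsf I(N)\to\Omega(N)$ sends $r$ to the path which is $q\cos\theta+r\sin\theta$ on $N$, for $0\leqslant\theta\leqslant\pi$, and $q$ on $N^\perp$. We stabilize both spaces by adding $\HH$, with its standard involution and the corresponding path.

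\begin{theorem}[\cite{ABS}, \cite{Woo}, {\cite[Sections III.4 and III.5]{Kar}}]\label{thm:bott}
In the limit $k\to\infty$, the Bott maps $\mathsf I(\HH^k\oplus N)\to\Omega(\HH^k\oplus N)$ induce a weak homotopy equivalence. In particular, one limit is empty if and only if the other is.
\end{theorem}

To match this with the classical statement, note that the real algebra generated by $i$ and $\Gamma$ is semisimple and graded by $c$. It is a product of algebras which are graded Morita equivalent to Clifford algebras. On each factor the map above is one of the ten Bott maps; see also \cite[\S\S23--24]{Mil}.

\begin{proof}[Proof of Proposition \ref{prop:compare}]
We prove the statement for all groups and complexes, by induction on the dimension. In dimension zero $\Phi$ is a homeomorphism.

\emph{Step 1: reduction to a simplex.} For a simplex $s$, let $\mathsf C_s$ and $\mathsf P_s$ be the functors $\mathsf C$ and $\mathsf P$ for the finite group $\Gamma_s$, acting trivially on the subcomplexes of $s$. Let $B_p$ be the space of flags $W_0\supset\dots\supset W_p$ of $\Gamma_{1,s}$-submodules of $\HH^\infty$, with a $\Gamma_{2,s}$-structure on each successive difference.

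If $Y$ is obtained from $Y'$ by attaching the orbit of $s$, with $\dim s\geqslant1$, then
\[
\mathsf C(Y)=\mathsf C(Y')\times_{\mathsf C_s(\partial s)}\mathsf C_s(s),\qquad
\mathsf P(Y)=\mathsf P(Y')\times_{\mathsf P_s(\partial s)}\mathsf P_s(s).
\]
The map $\mathsf P_s(s)\to\mathsf P_s(\partial s)$ is a Serre fibration, being a pullback of a restriction map between mapping spaces. The map $\mathsf C_s(s)\to\mathsf C_s(\partial s)$ is one too. Indeed, a cut bundle is extended from $\partial s$ to $s$ by successively extending maps into $B_{\dim t}$ from the boundaries of the cubes $U_t\cap s$ to their interiors.

Both squares are therefore homotopy pullbacks. Mapping telescopes preserve homotopy pullbacks. So it suffices to treat a finite group acting trivially on one simplex $s$, of dimension $p\geqslant1$.

\emph{Step 2: reduction to an edge.} The cubes $U_t\cap s$ are convex and contain $b_s$. Hence evaluation at $b_s$ is a homotopy equivalence $\mathsf C_s(s)\to B_p$, with inverse given by the constant cut bundles. Moreover,
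\[
B_p=B_1\times_{B_0}\dots\times_{B_0}B_1 .
\]
Both maps $B_1\to B_0$ are fibrations, because they are equivariant for the unitary automorphisms of $\HH^\infty$, under which the components of $B_0$ are homogeneous.

It follows that restriction from $s$ to the path of edges $(01)\cup(12)\cup\dots\cup(p-1,p)$ is a weak equivalence for $\mathsf C_s$. It is also one for $\mathsf P_s$, since this path is a deformation retract of $s$ which contains all the vertices. By Step 1 we are reduced to $p=1$.

\emph{Step 3: an edge.} Both sides map to $B_0\times B_0$, and we compare the homotopy fibres over a point $(W_0,W_1)$. After adding copies of $O$ and moving within a component, we may assume $W_0=N\oplus W_1$.

The fibre of $\mathsf P_s(s)$ is the space of paths in $M$ between $Q_{W_0}$ and $Q_{W_1}$. Each component of $B_0$ is the classifying space of an automorphism group. So the homotopy fibre of $B_1$ is the space of pairs $(j,r)$, where $j\colon W_1\to W_0$ is an embedding and $r\in\mathsf I(W_0\ominus jW_1)$.

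This space is a bundle with fibre $\mathsf I(N)$ over the space of embeddings, which is a product of Stiefel manifolds. Each copy of $O$ adds an ample module to $N$, so the connectivity of the base tends to infinity. In the limit, the homotopy fibre is therefore the limit of the spaces $\mathsf I(\HH^k\oplus N)$.

By \eqref{eq:real}, the restriction of $\Phi$ to $\mathsf I(N)$ is, up to reparametrization, the Bott map plus the constant summand $-q$ on $W_1$. Adding a constant summand is a weak self-equivalence of $M$, since the direct sum makes $M$ a group-like $H$-space. Theorem \ref{thm:bott} now shows that $\Phi$ is a weak equivalence on all homotopy fibres of the telescopes, which completes the proof.
\end{proof}

\end{document}
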